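\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\hd}{\Diamond_h}
\newcommand{\vd}{\Diamond_v}
\newcommand{\hbx}{\Box_h}
\newcommand{\vbx}{\Box_v}
\newcommand{\hr}{\prec_h}
\newcommand{\vr}{\prec_v}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\KF}{\mathsf{K4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Lh}{\mathsf{L}_h}
\newcommand{\Lv}{\mathsf{L}_v}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dia}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
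\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Completeness for Expanding G\"odel-L\"ob Logics\\ via L\"ob's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expanding commutator of two modal logics is the standard candidate axiomatisation of their product with expanding domains. Chopoghloo, Fern\'andez-Duque, Joosten and Santiago-Fern\'andez proved it complete for vertical component $\GL$ and horizontal component $\KF$ or $\GL$, in the second case with respect to finite frames. They select a model from the canonical one and use Kruskal's theorem to show that the selection halts. We give a short, self-contained proof that needs neither this selection process nor Kruskal's theorem. The labelled trees that cannot be developed into a finite model are covered by a single formula $\beta$, the axioms prove $\beta\to\hd\beta$, and L\"ob's rule refutes $\beta$. The existence of $\beta$ comes from a finite basis lemma with a brief direct proof.
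\end{abstract}

\section{Introduction}

A product of modal logics describes a `vertical' frame whose valuation varies along a `horizontal' frame. In the expanding products of Kurucz and Zakharyaschev~\cite{KZ}, the vertical frame may also acquire new points along the way. This makes a great difference for transitive logics. Their ordinary products are typically undecidable~\cite{GKWZ05}, whereas Gabelaia et al.~\cite{GKWZ06} showed that expanding products such as $(\GL\times\GL)^\ex$ are decidable, though not in primitive recursive time.

The obvious attempt to axiomatise an expanding product adds two interaction axioms to those of the components. The result is the \emph{expanding commutator} $[\Lh,\Lv]^\ex$. Its completeness for Noetherian components was left open in~\cite{GKWZ06}. Chopoghloo et al.~\cite{CFJS} recently proved that $[\KF,\GL]^\ex$ is complete for its expanding domain frames and that $[\GL,\GL]^\ex$ is complete for its finite ones. They also showed that completeness fails for horizontal components such as $\Grz$ and $\mathsf{K4.3}$.

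Their completeness proof establishes two confluence properties of the canonical model and uses them to transport finite labelled trees through it, node by node, by means of simulations. For horizontal $\GL$, they show that simulability by a tree $\fm$ is defined by a formula $\Sim(\fm)$, and at each step they move to a maximal point satisfying this formula. K\"onig's lemma and Kruskal's tree theorem~\cite{Kruskal} then show that the process halts, and a quotient turns the result into an expanding domain model. We know of no other proof. The later treatment of intuitionistic $\mathsf{IK4}$ and $\mathsf{IGL}$ by Fern\'andez-Duque~\cite{FD26} also rests on a selection process and on Kruskal's theorem.

Here we prove the same theorems more simply, by looking at the trees for which the construction of a finite model \emph{fails}. Let $U$ be the set of these trees, and let $\beta$ be the disjunction of their formulas. Finitely many disjuncts suffice, so $\beta$ is a formula. However we supply a tree in $U$ with vertical witnesses, one of its horizontal diamonds must call for another tree in $U$, since otherwise we could assemble a finite model. The interaction axioms turn this observation into a derivation of
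\[
\beta\to\hd\beta .
\]
By L\"ob's rule $\beta$ is inconsistent, so every consistent tree has a finite model.

There is thus no process whose termination has to be proved. We never use the horizontal canonical relation, its confluence properties, simulations or their definability. Trees grow by inclusion, so no quotient is taken. The one combinatorial ingredient is the finite basis lemma that makes $\beta$ finite (Lemma~\ref{lem:basis}). Its statement is an instance of classical theorems of Higman~\cite{Higman} and Kruskal~\cite{Kruskal}, but we prove it from scratch. The proof is short because we compare formulas by implication, where conjunction is a meet, instead of comparing trees by embeddings.

Several ideas are borrowed. Labelled trees and quasimodels are used for expanding products in~\cite{GKWZ06}. The formulas $\Sim$ come from~\cite{FD11,CFJS}. The choice of vertical witnesses, and the insight that L\"ob's axiom can be combined with a well-quasi-order through these formulas, are from~\cite{CFJS}. Manipulating a tree through its formula is familiar from nested sequents~\cite{Brunnler}. Applying an induction principle to a finite disjunction of state descriptions is a standard device in dynamic logic~\cite{KP}, used with simulation formulas in~\cite{FD12}. Finite bases for sets of trees, obtained from Kruskal's theorem, appear in recent work on other logics~\cite{Jiewertz,Piazza}. Our proof of Lemma~\ref{lem:basis} imitates Cohen's argument that a maximal non-finitely-generated ideal of a commutative ring is prime~\cite{Cohen}, and is a relative of the minimal bad sequence argument~\cite{NW}.

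\subsection*{Layout}
Sections~\ref{sec:semantics} and~\ref{sec:commutators} contain the definitions and soundness. Section~\ref{sec:incomplete} recalls why some commutators are incomplete; nothing later depends on it. The completeness proof occupies Sections~\ref{sec:moments}--\ref{sec:bases}. Section~\ref{sec:moments} proves one lemma on trees for each modality, Section~\ref{sec:quasimodels} treats $[\KF,\GL]^\ex$, and Section~\ref{sec:bases} treats $[\GL,\GL]^\ex$. Section~\ref{sec:conclusion} adapts the argument to vertical $\Grz$.

\section{Syntax and semantics}\label{sec:semantics}

Formulas are built from propositional variables using the Boolean connectives and the dual pairs $\hd,\hbx$ and $\vd,\vbx$. We put $\bigwedge\varnothing=\top$ and $\bigvee\varnothing=\bot$. Recall that the frames of $\KF$ are the transitive ones, and that those of $\GL$ are the transitive, conversely well-founded ones.

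\begin{defn}[\cite{GKWZ06,CFJS}]
Let $\Lh$ and $\Lv$ be normal unimodal logics.
\begin{enumerate}
\item An \emph{expanding domain frame} consists of an $\Lh$-frame $(W,\hr)$ and $\Lv$-frames $(W^x,\vr^x)$ for $x\in W$, such that $(W^x,\vr^x)$ is an induced subframe of $(W^y,\vr^y)$ whenever $x\hr y$. Variables and formulas are evaluated at pairs $(x,u)$ with $u\in W^x$. The horizontal modalities range over the pairs $(y,u)$ with $x\hr y$, and the vertical ones over the pairs $(x,w)$ with $u\vr^x w$. These frames form the class $(\Lh\times\Lv)^\ex$.

\item For transitive components, an \emph{embedding domain frame} is defined in the same way, with the inclusions replaced by embeddings $e_{xy}\colon W^x\to W^y$ such that $e_{yz}\circ e_{xy}=e_{xz}$ for $x\hr y\hr z$. The horizontal modalities now range over the pairs $(y,e_{xy}(u))$. These frames form the class $(\Lh\rtimes\Lv)^\ex$.

\item A \emph{forward-confluent frame} is a Kripke frame $(W,\hr,\vr)$ whose two reducts validate $\Lh$ and $\Lv$ respectively, and in which
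\begin{itemize}[leftmargin=3em]
\item[(LC)] $x\vr x'\hr y'$ implies $x\hr y\vr y'$ for some $y$;
\item[(CR)] $x\vr x'$ and $x\hr y$ imply $x'\hr y'$ and $y\vr y'$ for some $y'$.
\end{itemize}
These frames form the class $\Lh\rtimes\Lv$.
\end{enumerate}
A frame is \emph{finite} if all its sets of worlds are finite.
\end{defn}

Only the easy comparisons between these classes are needed.

\begin{lem}\label{lem:classes}
Let $\Lh\in\{\KF,\GL\}$ and $\Lv\supseteq\KF$. Satisfiability in $(\Lh\times\Lv)^\ex$ implies satisfiability in $(\Lh\rtimes\Lv)^\ex$, which implies satisfiability in $\Lh\rtimes\Lv$. The same holds for finite frames.
\end{lem}

\begin{proof}
Inclusions are embeddings, which gives the first implication. For the second, take the pairs $(x,u)$ as worlds, related as in the truth conditions. The vertical reduct is a disjoint union of $\Lv$-frames. The horizontal relation is transitive since $e_{yz}\circ e_{xy}=e_{xz}$, and it is conversely well-founded if $(W,\hr)$ is. For $x\hr y$ and $u\vr^x w$, the square with corners $(x,u)$, $(x,w)$, $(y,e_{xy}(u))$, $(y,e_{xy}(w))$ supplies the points required by (LC) and (CR).
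\end{proof}

\section{Expanding commutators}\label{sec:commutators}

The logic $\KF$ is axiomatised by transitivity, $\Diamond\Diamond p\to\Diamond p$, or equivalently $\Box p\to\Box\Box p$. The logic $\GL$ has in addition L\"ob's axiom $\Diamond p\to\Diamond(p\wedge\neg\Diamond p)$.

\begin{defn}
The \emph{expanding commutator} $[\Lh,\Lv]^\ex$ is the normal bimodal logic axiomatised by $\Lh$ for $\hd$, by $\Lv$ for $\vd$, and by
\[
(\mathrm{lc})\quad \vd\hd p\to\hd\vd p,
\qquad\qquad
(\mathrm{cr})\quad \vd\hbx p\to\hbx\vd p .
\]
\end{defn}

\begin{prop}\label{prop:sound}
The logic $[\Lh,\Lv]^\ex$ is sound for $\Lh\rtimes\Lv$. Under the hypotheses of Lemma~\ref{lem:classes}, it is sound for all three classes.
\end{prop}

\begin{proof}
The points provided by (LC) and (CR) witness the consequents of (lc) and (cr). The second claim follows by Lemma~\ref{lem:classes}.
\end{proof}

We write $\varphi\vdash\psi$, and say that $\varphi$ \emph{implies} $\psi$, when $\varphi\to\psi$ belongs to the commutator under discussion. As in every normal logic, the modalities are monotone with respect to $\vdash$, we have $\hd\bot\vdash\bot$, and
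\begin{equation}\label{eq:K}
\hbx\varphi\wedge\hbx\psi\vdash\hbx(\varphi\wedge\psi),
\qquad
\hbx\varphi\wedge\hd\psi\vdash\hd(\varphi\wedge\psi).
\end{equation}
If $\Lh=\GL$, we also have \emph{L\"ob's rule}: from $\beta\vdash\hd\beta$ infer $\beta\vdash\bot$. Indeed, the premise gives $\beta\vdash\hd\beta\vdash\hd(\beta\wedge\neg\hd\beta)\vdash\hd\bot\vdash\bot$.

For maximal consistent sets $\Phi,\Psi$, write $\Phi\mathrel{R}\Psi$ if $\vd\psi\in\Phi$ for all $\psi\in\Psi$. Equivalently, $\psi\in\Psi$ whenever $\vbx\psi\in\Phi$. We use two textbook facts~\cite[Section~4.2]{BRV}: every consistent formula belongs to a maximal consistent set, and if $\vd\psi\in\Phi$, then $\psi\in\Psi$ for some $\Psi$ with $\Phi\mathrel{R}\Psi$.

\section{Incomplete logics}\label{sec:incomplete}

For comparison, we include the negative results of~\cite[Theorems~4.1 and~4.2]{CFJS}. The counter-models are theirs. We only shorten the formulas and observe that the second model sits inside the first.

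\begin{thm}
Let $\Lv$ be valid on the irreflexive fork with a root and two leaves. Then $[\Lh,\Lv]^\ex$ is incomplete for $(\Lh\times\Lv)^\ex$ if either
\begin{enumerate}
\item $\Lh\supseteq\mathsf{K4.3}$ is valid on the reflexive three-element chain, or
\item $\Lh\supseteq\Grz$ is valid on the reflexive two-element chain.
\end{enumerate}
\end{thm}

\begin{proof}
Take points $a_i,b_i$ for $i\in\{0,1,2\}$, with $a_i\hr a_j$ and $b_i\hr b_j$ for $i\le j$, and with
\[
a_0\vr b_0,\qquad a_1\vr b_2,\qquad a_2\vr b_1,\qquad a_2\vr b_2 .
\]
Conditions (LC) and (CR) are trivial when the given horizontal step is a loop. Otherwise they are witnessed by $a_2$ and $b_2$, respectively. Each point generates a vertical fork with at most two leaves, which is a p-morphic image of a generated subframe of the two-leaf fork. Hence $\Lv$ is valid. Let $p$ hold only at $a_1$ and $q$ only at $b_1$.

In case 1 this frame belongs to $\Lh\rtimes\Lv$, and $a_0$ refutes
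\[
\hd p\wedge\vd\hd q\ \to\ \hd\big(p\wedge\vd(q\vee\hd q)\big)\vee\hd(\hd p\wedge\vd q).
\]
So this formula is not derivable. It is, however, valid on $(\Lh\times\Lv)^\ex$. If its antecedent holds at $(x,u)$, there are successors $y,z$ of $x$ and a point $w$ with $u\vr^x w$, $(y,u)\Vdash p$ and $(z,w)\Vdash q$. In a $\mathsf{K4.3}$-frame we have $y=z$, $y\hr z$ or $z\hr y$. In the first two cases $y$ witnesses the first disjunct, and in the third $z$ witnesses the second.

In case 2 the generated subframe on $\{a_2,b_1,b_2\}$ belongs to $\Lh\rtimes\Lv$, and $a_2$ refutes $\hd\vbx(q\to\hbx q)$. This formula is valid on $(\Lh\times\Lv)^\ex$, since each point of a $\Grz$-frame sees a point whose only successor is itself.
\end{proof}

\section{Moments}\label{sec:moments}

From now on we work in $[\Lh,\GL]^\ex$ with $\Lh\in\{\KF,\GL\}$. Fix a consistent formula $\varphi$; our task is to satisfy it. We may assume that $\varphi$ is in negation normal form, that is, built from variables and negated variables by $\wedge$, $\vee$ and the four modalities. Let $\Sigma$ be its finite set of subformulas. A \emph{label} is a subset of $\Sigma$. For a label $a$ and $\alpha\in\{h,v\}$, put
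\[
a^\alpha=\{\psi,\ \Box_\alpha\psi \mid \Box_\alpha\psi\in a\}.
\]
By transitivity,
\begin{equation}\label{eq:label}
\textstyle\bigwedge a\vdash\Box_\alpha\bigwedge a^\alpha .
\end{equation}

A \emph{tree domain} is a set of finite words over $\mathbb N$ that contains the empty word $\varepsilon$ and is closed under prefixes. The \emph{children} of a node $u$ are the nodes of the form $ui$ with $i\in\mathbb N$.

\begin{defn}
A \emph{tree} $\ft$ assigns a label $\ft(u)$ to each node $u$ of a finite tree domain $|\ft|$. We write $\ft\sqsubseteq\fs$, and say that $\fs$ \emph{extends} $\ft$, if $|\ft|\subseteq|\fs|$ and $\ft(u)\subseteq\fs(u)$ for all $u\in|\ft|$. For each child $i$ of the root, the subtree $\ft_i$ is given by $\ft_i(u)=\ft(iu)$. Define recursively
\[
\Sim(\ft)=\bigwedge\ft(\varepsilon)\ \wedge\ \bigwedge_i\vd\Sim(\ft_i).
\]
We call $\ft$ \emph{consistent} if $\Sim(\ft)$ is consistent.
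\end{defn}

Let $\leaf(\psi)$ be the one-node tree with label $\{\psi\}$. Its formula is equivalent to $\psi$, so $\leaf(\varphi)$ is consistent.

\begin{defn}
A \emph{moment} is a tree in which each node $u$, with label $a$, satisfies the following.
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item\label{M1} The label $a$ contains both conjuncts of each of its conjunctions, some disjunct of each of its disjunctions, and no pair $p,\neg p$.
\item\label{M2} The label of every child of $u$ includes $a^v$.
\item\label{M3} If $\vd\psi\in a$, the label of some child of $u$ contains $\psi$.
\end{enumerate}
\end{defn}

The first lemma supplies vertical witnesses. It is our only use of the vertical L\"ob axiom.

\begin{lem}\label{lem:vertical}
If $\Phi$ is maximal consistent and $\Sim(\ft)\in\Phi$, then there is a moment $\fm\sqsupseteq\ft$ with $\Sim(\fm)\in\Phi$ and $\fm(\varepsilon)=\Phi\cap\Sigma$.
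\end{lem}

\begin{proof}
Let $D(\Phi)$ be the set of formulas of the form $\vd\psi$ in $\Phi\cap\Sigma$. By transitivity, $\Phi\mathrel{R}\Psi$ implies $D(\Psi)\subseteq D(\Phi)$. We use induction on the size of $D(\Phi)$ plus the height of $\ft$. Choose pairs $(\Phi_i,\ft_i)$ with $\Phi\mathrel{R}\Phi_i$ and $\Sim(\ft_i)\in\Phi_i$ as follows.
\begin{itemize}
\item For each child $i$ of the root of $\ft$, take the subtree $\ft_i$, and obtain $\Phi_i$ from $\vd\Sim(\ft_i)\in\Phi$. Here the height decreases.
\item For each $\vd\psi\in D(\Phi)$, take a new index $i$ and put $\ft_i=\leaf(\psi)$. By L\"ob's axiom we can choose $\Phi_i$ containing $\psi\wedge\neg\vd\psi$. Here $D$ decreases.
\end{itemize}
Neither quantity increases in either case. So the induction hypothesis gives moments $\fm_i\sqsupseteq\ft_i$ with $\Sim(\fm_i)\in\Phi_i$ and $\fm_i(\varepsilon)=\Phi_i\cap\Sigma$.

Let $\fm$ have root label $\Phi\cap\Sigma$ and subtrees $\fm_i$. Then $\ft\sqsubseteq\fm$, and $\Sim(\fm)\in\Phi$ because $\Phi\mathrel{R}\Phi_i$ for all $i$. At the root, \ref{M1} holds by maximal consistency, \ref{M2} by~\eqref{eq:label}, and \ref{M3} by the choice of the new children.
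\end{proof}

Next we describe what a horizontal witness must contain.

\begin{defn}
Let $\ft^h$ be the result of replacing each label $a$ of $\ft$ by $a^h$. If $\hd\psi\in\ft(u)$, let $\ft[u,\psi]$ be $\ft^h$ with $\psi$ added to the label of $u$. The finitely many trees $\ft[u,\psi]$ are the \emph{demands} of $\ft$.
\end{defn}

The second lemma is our only use of the interaction axioms.

\begin{lem}\label{lem:horizontal}
For every tree $\ft$ we have $\Sim(\ft)\vdash\hbx\Sim(\ft^h)$, and $\Sim(\ft)\vdash\hd\Sim(\fd)$ for every demand $\fd$ of $\ft$.
\end{lem}

\begin{proof}
We use induction on the height of $\ft$. Let $a=\ft(\varepsilon)$. The conjuncts of $\Sim(\ft^h)$ are $\bigwedge a^h$ and the formulas $\vd\Sim(\ft_i^h)$. For each such conjunct $\chi$ we have $\Sim(\ft)\vdash\hbx\chi$. For the first this follows from~\eqref{eq:label}. For the others, the induction hypothesis and (cr) give
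\[
\vd\Sim(\ft_i)\ \vdash\ \vd\hbx\Sim(\ft_i^h)\ \vdash\ \hbx\vd\Sim(\ft_i^h).
\]
The first claim follows by~\eqref{eq:K}.

The formula $\Sim(\ft[u,\psi])$ arises from $\Sim(\ft^h)$ by replacing one of these conjuncts by a formula $\chi'$. By~\eqref{eq:K}, it remains to show that $\Sim(\ft)\vdash\hd\chi'$. If $u=\varepsilon$, then $\hd\psi\in a$, so $\bigwedge a\vdash\hd\bigwedge(a^h\cup\{\psi\})$ by~\eqref{eq:K} and~\eqref{eq:label}. If $u=iw$, the induction hypothesis and (lc) give
\[
\vd\Sim(\ft_i)\ \vdash\ \vd\hd\Sim(\ft_i[w,\psi])\ \vdash\ \hd\vd\Sim(\ft_i[w,\psi]).\qedhere
\]
\end{proof}

\section{Quasimodels}\label{sec:quasimodels}

To obtain a model, it is enough to arrange moments so that all their demands are met.

\begin{defn}
A \emph{quasimodel for $\ft$} is a family $(\mu_x)_{x\in W}$ of moments, indexed by a tree domain $W$, such that $\ft\sqsubseteq\mu_\varepsilon$ and, for each $x\in W$,
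\begin{enumerate}[label=(Q\arabic*),leftmargin=3.5em]
\item\label{Q1} $\mu_x^h\sqsubseteq\mu_y$ for every child $y$ of $x$;
\item\label{Q2} every demand of $\mu_x$ is extended by $\mu_y$ for some child $y$ of $x$.
\end{enumerate}
It is \emph{finite} if $W$ is finite.
\end{defn}

\begin{lem}\label{lem:truth}
If $\leaf(\varphi)$ has a quasimodel, then $\varphi$ is satisfiable in $(\KF\times\GL)^\ex$. If it has a finite one, then $\varphi$ is satisfiable on a finite frame in $(\GL\times\GL)^\ex$.
\end{lem}

\begin{proof}
Put $W^x=|\mu_x|$, and order $W$ and each $W^x$ by the proper prefix relation. These are strict partial orders, hence $\GL$-frames when finite. By \ref{Q1} the sets $W^x$ grow along $W$, so we have an expanding domain frame of the required kind. Make $p$ true at $(x,u)$ iff $p\in\mu_x(u)$.

We show by induction on $\psi$ that $\psi\in\mu_x(u)$ implies $(x,u)\Vdash\psi$. Literals, conjunctions and disjunctions are handled by \ref{M1}, vertical diamonds by \ref{M3}, and horizontal diamonds by \ref{Q2}. If $\vbx\chi\in\mu_x(u)$, then iterating \ref{M2} puts $\chi$ and $\vbx\chi$ in $\mu_x(w)$ whenever $u\vr^x w$. If $\hbx\chi\in\mu_x(u)$, then iterating \ref{Q1} puts $\chi$ and $\hbx\chi$ in $\mu_y(u)$ whenever $x\hr y$. In both cases the induction hypothesis for $\chi$ applies. In particular, $(\varepsilon,\varepsilon)\Vdash\varphi$.
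\end{proof}

\begin{thm}[{\cite[Theorem~8.5]{CFJS}}]\label{thm:K4}
Each of the classes $(\KF\times\GL)^\ex$, $(\KF\rtimes\GL)^\ex$ and $\KF\rtimes\GL$ has $[\KF,\GL]^\ex$ as its logic.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:vertical}, every consistent tree extends to a consistent moment. By Lemma~\ref{lem:horizontal}, the demands of a consistent moment are consistent. So let $\mu_\varepsilon$ be a consistent moment extending $\leaf(\varphi)$. Given a consistent moment $\mu_x$ with demands $\fd^1,\dots,\fd^n$, give $x$ the children $x1,\dots,xn$, and let $\mu_{xk}$ be a consistent moment extending $\fd^k$. As $\mu_x^h\sqsubseteq\fd^k$, this recursion defines a quasimodel for $\leaf(\varphi)$.

By Lemmas~\ref{lem:truth} and~\ref{lem:classes}, the arbitrary consistent formula $\varphi$ is satisfiable in all three classes. Soundness is Proposition~\ref{prop:sound}.
\end{proof}

\section{Finite bases}\label{sec:bases}

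To apply L\"ob's rule, we need to express an arbitrary disjunction of formulas $\Sim(\ft)$ by a finite one. For a label $a$, abbreviate $\vd(\bigwedge a\wedge\gamma)$ by $\dia a\gamma$. Let $P$ be the set of formulas generated by
\[
\gamma::=\top\ \mid\ \gamma\wedge\gamma\ \mid\ \dia a\gamma\qquad(a\subseteq\Sigma).
\]
Each $\Sim(\ft)$ has the form $\bigwedge\ft(\varepsilon)\wedge\gamma_\ft$ with $\gamma_\ft\in P$. Every $\gamma\in P$ is equivalent to a possibly empty conjunction of vertical diamonds. So transitivity gives $\vd\gamma\vdash\gamma$, and hence
\begin{equation}\label{eq:drop}
\dia a\gamma\vdash\gamma .
\end{equation}
A \emph{basis} of $X\subseteq P$ is a set $B\subseteq X$ such that every member of $X$ implies some member of $B$.

\begin{lem}\label{lem:basis}
Every $X\subseteq P$ has a finite basis.
\end{lem}

\begin{proof}
Let ${\downarrow}X$ be the set of members of $P$ that imply some member of $X$, and call $X$ a \emph{downset} if $X={\downarrow}X$. A finite basis of ${\downarrow}X$ yields one of $X$: replace each element by a member of $X$ that it implies. So if the lemma fails, some downset has no finite basis. The union of a non-empty chain of such downsets is another one, since a finite basis of the union would lie in a member of the chain and be a basis of that member. By Zorn's lemma there is a maximal downset $I$ without a finite basis. Note that $\top\notin I$, as otherwise $\{\top\}$ would be a basis.

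First we show that
\begin{equation}\label{eq:prime}
\gamma\wedge\delta\in I\quad\text{implies}\quad\gamma\in I\ \text{ or }\ \delta\in I\qquad(\gamma,\delta\in P).
\end{equation}
If neither belongs to $I$, then $I\cup{\downarrow}\{\gamma\}$ and $I\cup{\downarrow}\{\delta\}$ have finite bases, by maximality. Let $C$ consist of the elements of these two bases that lie in $I$. A member of $I$ that implies nothing in $C$ must imply both $\gamma$ and $\delta$. Thus $C\cup\{\gamma\wedge\delta\}$ is a finite basis of $I$, which is impossible.

Next, for each label $a$, put $I_a=\{\gamma\in P\mid\dia a\gamma\in I\}$. This is a downset by monotonicity, and it includes $I$ by~\eqref{eq:drop}. Whenever $I_a\neq I$, maximality gives a finite basis $B_a$ of $I_a$. There are finitely many labels, so
\[
B=\{\dia a\delta\mid I_a\neq I,\ \delta\in B_a\}
\]
is a finite subset of $I$. We show by induction on the construction of $\theta\in P$ that if $\theta\in I$, then $\theta$ implies a member of $B$. The case $\theta=\top$ does not occur.
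\begin{itemize}
\item If $\theta=\gamma\wedge\delta$, apply the induction hypothesis to the conjunct given by~\eqref{eq:prime}.
\item If $\theta=\dia a\gamma$ and $I_a=I$, then $\gamma\in I$. Apply the induction hypothesis to $\gamma$ and use~\eqref{eq:drop}.
\item If $\theta=\dia a\gamma$ and $I_a\neq I$, then $\gamma\vdash\delta$ for some $\delta\in B_a$. So $\theta$ implies $\dia a\delta$, which lies in $B$.
\end{itemize}
Hence $B$ is a finite basis of $I$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:join}
Every set $U$ of trees has a finite subset $U_0$ such that $\Sim(\ft)\vdash\bigvee_{\fs\in U_0}\Sim(\fs)$ for all $\ft\in U$.
\end{corollary}

\begin{proof}
For each of the finitely many labels $a$, take a finite basis of $\{\gamma_\ft\mid\ft\in U,\ \ft(\varepsilon)=a\}$. For each of its elements, put a corresponding tree of $U$ with root label $a$ into $U_0$.
\end{proof}

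We now come to the main theorem.

\begin{thm}[{\cite[Theorem~9.3]{CFJS}}]\label{thm:GL}
Each of the classes $(\GL\times\GL)^\ex$, $(\GL\rtimes\GL)^\ex$ and $\GL\rtimes\GL$ has $[\GL,\GL]^\ex$ as its logic, and so does its subclass of finite frames.
\end{thm}

\begin{proof}
Let $U$ be the set of trees that have no finite quasimodel. Take $U_0$ from Corollary~\ref{cor:join} and put $\beta=\bigvee_{\fs\in U_0}\Sim(\fs)$. We claim that $\beta\vdash\hd\beta$.

Let $\Phi$ be any maximal consistent set containing $\beta$. Then $\Sim(\ft)\in\Phi$ for some $\ft\in U$, and Lemma~\ref{lem:vertical} gives a moment $\fm\sqsupseteq\ft$ with $\Sim(\fm)\in\Phi$. Let $\fd^1,\dots,\fd^n$ be the demands of $\fm$, where $n\ge0$. If each $\fd^k$ had a finite quasimodel $(\mu^k_x)_{x\in W_k}$, then $\mu_\varepsilon=\fm$ and $\mu_{kx}=\mu^k_x$ would define a finite quasimodel for $\ft$, because $\fm^h\sqsubseteq\fd^k\sqsubseteq\mu^k_\varepsilon$. So some demand $\fd$ of $\fm$ lies in $U$. By Lemma~\ref{lem:horizontal} and the choice of $\beta$,
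\[
\Sim(\fm)\ \vdash\ \hd\Sim(\fd)\ \vdash\ \hd\beta .
\]
Thus $\hd\beta\in\Phi$, which proves the claim.

By L\"ob's rule $\beta$ is inconsistent, and therefore so is every tree in $U$. Hence the consistent tree $\leaf(\varphi)$ has a finite quasimodel. By Lemmas~\ref{lem:truth} and~\ref{lem:classes}, $\varphi$ is satisfiable on a finite frame in each of the three classes. Soundness is Proposition~\ref{prop:sound}.
\end{proof}

Since $[\GL,\GL]^\ex$ is finitely axiomatised and has the finite model property, its decidability~\cite{GKWZ06,CFJS} follows as usual.

\section{Concluding remarks}\label{sec:conclusion}

Outside Lemma~\ref{lem:vertical}, our derivations use nothing about the vertical logic beyond $\KF$. This makes the vertical component easy to change. As an illustration, Chopoghloo et al.\ conjecture that $[\GL,\Lv]^\ex$ is complete for $\Lv\in\{\Grz,\mathsf{GL.3},\mathsf{Grz.3}\}$, and the first case needs only a small adjustment. Recall that $\Grz$ extends $\KF$ by $p\to\Diamond p$ and $p\to\Diamond(p\wedge\Box(\Diamond p\to p))$.

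\begin{prop}
Theorems~\ref{thm:K4} and~\ref{thm:GL} remain true with $\Grz$ as the vertical component.
\end{prop}

\begin{proof}
In the definition of a moment, require also $a^v\subseteq a$, and impose \ref{M3} only when $\psi\notin a$. Lemma~\ref{lem:truth} then holds with the reflexive prefix order on each $W^x$, which is a finite partial order and hence a $\Grz$-frame.

In Lemma~\ref{lem:vertical}, put $D(\Phi)=\{\vd\psi\in\Sigma\mid\vd(\neg\psi\wedge\vd\psi)\in\Phi\}$. As before, this set can only shrink along $R$. Add a child for each $\vd\psi\in\Phi\cap\Sigma$ with $\psi\notin\Phi$, using Grzegorczyk's axiom and transitivity to choose $\Phi_i$ containing $\psi\wedge\vbx(\vd\psi\to\psi)$. Then $\vd\psi\notin D(\Phi_i)$, while $\vd\psi\in D(\Phi)$ by reflexivity, so the induction goes through. Reflexivity also gives $a^v\subseteq a$ for $a=\Phi\cap\Sigma$. All other steps are unchanged.
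\end{proof}

Our moments branch, so the construction does not cover the two linear cases of the conjecture.

\begin{question}
Can the argument of Theorem~\ref{thm:GL} be carried out with labelled chains, so as to prove $[\GL,\mathsf{GL.3}]^\ex$ and $[\GL,\mathsf{Grz.3}]^\ex$ complete?
\end{question}

\end{document}
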